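\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ILM}{\mathsf{ILM}}
\newcommand{\ILMS}{\mathsf{ILMS}}
\newcommand{\IS}[1]{\mathsf{I}\Sigma_{#1}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Lost}{\mathsf{Lost}}
\newcommand{\dial}{\mathrm{dial}}
\newcommand{\sexp}{\exp^{\star}}

\begin{document}

\title{The Logic of Interpretability Suprema}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1978 \v{S}vejdar proved that any two finite extensions of Peano arithmetic $\PA$ have a supremum with respect to interpretability. The interpretability logic $\ILM$ cannot express this fact. We add a connective for the supremum and determine the principles that $\PA$ proves for every verifiable choice of suprema. We give a combinatorial semantics, prove that it is arithmetically sound and complete, and show that the resulting logic is decidable. The logic is strictly stronger than $\ILM$ together with the laws of a distributive lattice. To our knowledge, this is the first arithmetical completeness theorem for a language with both interpretability and suprema. The arithmetical countermodels are built by Pakhomov's method: they are read off from the super-logarithms of least proofs of inconsistency.
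\end{abstract}

\section{Introduction}

Solovay \cite{Sol76} showed that the propositional laws of provability in $\PA$ are the theorems of the modal logic $\mathsf{GL}$. Visser \cite{Vis90} studied a binary connective $A\rhd B$, read as ``$\PA+A$ interprets $\PA+B$'', and proposed the system $\ILM$ as its logic. De Jongh and Veltman \cite{dJV90} gave $\ILM$ a relational semantics. Berarducci \cite{Ber90} and Shavrukov \cite{Sha88} independently proved that it is arithmetically complete.

Earlier, \v{S}vejdar \cite{Sve78} had shown that the finite extensions of $\PA$, taken up to mutual interpretability, form a distributive lattice (see also \cite{Lin97}). The language of $\ILM$ expresses only one of the two lattice operations. The infimum is given by disjunction. The supremum is not given by conjunction, since a sentence and its negation can both be interpretable in $\PA$.

Henk and Visser \cite{HV17} took up the problem of extending interpretability logic by a connective $\sqcup$ for the supremum (see also \cite{Hen16}). A supremum is unique only up to mutual interpretability. So the arithmetical meaning of $\sqcup$ depends on a choice of representatives, which they call an \emph{implementation}. They considered the system $\ILMS$, which adds to $\ILM$ the defining property of a supremum, and they studied several implementations. One of these comes from a nonstandard provability predicate. Henk and Shavrukov \cite{HS16} found the joint logic of that predicate and ordinary provability, in a language without $\rhd$. As far as we know, no arithmetical completeness theorem has been proved for a language with both $\rhd$ and $\sqcup$, and it was not known whether the principles common to all implementations are even recursively enumerable.

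In this paper we characterize these principles and prove that they form a decidable set. Our characterization is semantic. It yields a complete system of finite refutations, but we do not give a Hilbert-style list of schemes.

There are two difficulties. First, a countermodel for $\ILM$ has to make finitely many interpretability statements true or false, whereas ``$Z$ is a supremum'' is a statement about all sentences. We therefore have to know exactly which sentences interpret the sentences of the countermodel. Second, interpretations that exist in a model leave traces in all its end extensions, and suprema can detect these traces. For this reason the points of our semantics are words that record a whole chain of end extensions.

To realize such words in arithmetic we use the idea of Pakhomov's proof of Solovay's theorem \cite{Pak17}. He observed that the super-logarithm of the least proof of a contradiction can be used to select a branch of a Kripke model, because an inconsistency can be injected into a model at a prescribed scale. He also injected an inconsistency of a weaker theory right after that of a stronger one, in order to skip levels of the model. We apply both devices to the theories $\IS{j}+\Diamond^g\top$ with variable $j$. The scale of a new inconsistency names the next word, and $j$ determines which earlier models may accept the new one as a model of $\PA$. This construction does not refer to proofs of statements about itself. Diagonalization is used in the proof of the injection theorem and in \v{S}vejdar's construction of suprema.

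Here is an example of the traces mentioned above. The formula
\begin{equation}\label{example}
(p\rhd u\land\Diamond v\land\Box v)\;\to\;\bigl(p\land(v\rhd w)\rhd (u\sqcup w)\land\Box v\bigr)
\end{equation}
is provable in $\PA$ under every implementation. It is not derivable in $\ILMS$, even if we add the distributive law and Parikh's rule $\Box A/A$. Both claims are proved in Appendix~\ref{app:example}.

Several other ingredients are borrowed. Moves triggered by proofs in ever weaker fragments of $\PA$ go back to \cite{Ber90,Sha88}, as does the comparison of the index of a fragment with the times of earlier moves. Injection theorems are due to H\'ajek, Solovay, Kraj\'{\i}\v{c}ek and Pudl\'ak, and Verbrugge and Visser \cite{Haj84,Sol89,KP89,VV94}. The crude version that we need is proved by the argument for Pudl\'ak's finitistic second incompleteness theorem \cite{Pud86}. Our use of Higman's lemma for decidability is familiar from the theory of lossy channel systems \cite{AJ96}.

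\section{Preliminaries}

Modal formulas $A,B,\ldots$ are built from variables by $\bot$, $\to$, $\rhd$ and $\sqcup$. The other Boolean connectives are abbreviations, $\Box A$ stands for $\lnot A\rhd\bot$, and $\Diamond A$ stands for $\lnot\Box\lnot A$. The connective $\rhd$ binds more weakly than $\land,\lor,\sqcup$ and more strongly than $\to$. The system $\ILM$ extends $\mathsf{GL}$ by the schemes
\begin{gather*}
\Box(A\to B)\to A\rhd B,\qquad (A\rhd B)\land(B\rhd C)\to A\rhd C,\\
(A\rhd C)\land(B\rhd C)\to A\lor B\rhd C,\qquad A\rhd B\to(\Diamond A\to\Diamond B),\\
\Diamond A\rhd A,\qquad A\rhd B\to A\land\Box C\rhd B\land\Box C.
\end{gather*}
The last one is Montagna's principle. The system $\ILMS$ has, in addition, the scheme $(C\rhd A\sqcup B)\leftrightarrow(C\rhd A)\land(C\rhd B)$.

The letters $X,Y,Z$ denote arithmetical sentences. In arithmetic, $\Box X$ is the usual formalization of $\PA\vdash X$, and $X\rhd Y$ formalizes ``$\PA+X$ interprets $\PA+Y$''. For $j\ge1$, the formula $\Con_j(X)$ says that $\IS{j}+X$ is consistent. A variable inside a provability statement stands for its numeral. The following standard facts are provable in $\PA$, with $X,Y,j$ universally quantified; see \cite{HP93,Ber90,Vis90,Joo16}.
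\begin{enumerate}
\item[(F1)] $X\rhd Y\leftrightarrow\forall j\,\Box(X\to\Con_j(Y))$ (the Orey--H\'ajek characterization).
\item[(F2)] $\Box(X\to\Con_j(X))$. If $X$ is $\Pi_1$, then already $\IS{j+1}$ proves $X\to\Con_j(X)$.
\item[(F3)] The laws of $\ILM$ hold, and Montagna's principle holds with any $\Sigma_1$ sentence in place of $\Box C$. In particular, $X\rhd\bot\leftrightarrow\Box\lnot X$ and $X\rhd X\land\Box\lnot X$.
\end{enumerate}
The sentences $\Diamond^g\top$ are $\Pi_1$, and $\IS{1}$ proves $\Diamond^{g+1}\top\to\Diamond^g\top$.

We also use the arithmetized completeness theorem in the following form. Suppose that $M\models\PA$ and that $M$ regards a recursively presented theory $U\supseteq\IS{1}$ as consistent. Then $M$ defines a model of $U$ together with its full satisfaction relation, and this model is a proper end extension of $M$.

\begin{definition}
A sentence $Z$ is a \emph{supremum} of $X$ and $Y$ if, for every sentence $W$, we have $W\rhd Z$ iff both $W\rhd X$ and $W\rhd Y$. An \emph{implementation} is a primitive recursive operation $\theta$ on sentences such that $\PA$ proves that $\theta(X,Y)$ is a supremum of $X$ and $Y$ for all $X,Y$.

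A \emph{$\theta$-evaluation} is a map $*$ from modal formulas to arithmetical sentences that commutes with $\bot$, $\to$ and $\rhd$ and satisfies $(A\sqcup B)^*=\theta(A^*,B^*)$. A modal formula $\varphi$ is \emph{arithmetically valid} if $\PA\vdash\varphi^*$ for every implementation $\theta$ and every $\theta$-evaluation $*$.
\end{definition}

\begin{lemma}[\v{S}vejdar]\label{lem:svejdar}
There is an implementation $\theta_0$ such that $\PA$ proves, for all $X,Y,j$,
\[
\Box\bigl(\Con_j(X)\land\Con_j(Y)\to\Con_j(\theta_0(X,Y))\bigr).
\]
\end{lemma}
\begin{proof}
Let $\theta_0(X,Y)$ be the sentence $Z$ given by the diagonal lemma with
\[
Z\leftrightarrow\forall i\,\bigl(\Con_i(Z)\to\Con_i(X)\land\Con_i(Y)\bigr).
\]
Fix $j$. By (F2), $Z$ provably implies $\Con_j(X)\land\Con_j(Y)$. Conversely, argue in $\PA$ from $\Con_j(X)\land\Con_j(Y)$. If $\Con_j(Z)$ fails, then the right-hand side above holds, vacuously for $i\ge j$ and by assumption for $i<j$. Then $Z$ holds, and (F2) gives $\Con_j(Z)$ after all. By (F1), $Z$ is a supremum. The whole argument can be carried out in $\PA$.
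\end{proof}

Finally, put $\sexp(0)=0$ and $\sexp(x+1)=2^{\sexp(x)}$. A formula is \emph{elementary} if it is bounded in the language with exponentiation. The graph of $\sexp$ is elementary.

\section{Proof of the Completeness Theorem}

Fix a modal formula $\varphi$. Let $\Phi$ be the set of its subformulas, and let $N$ be the number of formulas of the form $A\rhd B$ in $\Phi$. A \emph{type} is a set $t\subseteq\Phi$ such that $\bot\notin t$ and, for each implication $A\to B$ in $\Phi$, we have $(A\to B)\in t$ iff $A\notin t$ or $B\in t$.

\begin{definition}
A \emph{state} is a tuple
\[
s=(t_0,\ldots,t_m;\;P_0,\ldots,P_{m-1};\;\ell;\;h)
\]
in which $t_0=\emptyset$, the sets $t_1,\ldots,t_m$ are types, $P_i\subseteq\Phi$, $0\le\ell<m$ and $0\le h\le N$, and which satisfies two conditions.
\begin{enumerate}
\item[(S1)] If $i<m$, $(A\rhd B)\in t_i$ and $A\in P_i$, then $B\in P_i$.
\item[(S2)] If $i\le\ell$, then $t_m\subseteq P_i$. Moreover, for each $A\sqcup B$ in $\Phi$, we have $(A\sqcup B)\in P_i$ iff $A,B\in P_i$.
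\end{enumerate}
We call $m$ the \emph{last position}, $t_m$ the \emph{last type} and $h$ the \emph{height}. The positions $i\le\ell$ are \emph{visible}. The state is \emph{refuting} if $m=1$ and $\varphi\notin t_1$.
\end{definition}

One should think of a chain of end extensions $\mathbb N=M_0,M_1,\ldots,M_m$, where $t_i$ is the type of $M_i$ for $i>0$. Position $i$ is visible when $M_m$ satisfies what $M_i$ regards as the theorems of $\PA$. The set $P_i$ then lists the formulas that can still be made true in a further end extension with the same property.

\begin{definition}
A state $s'$ is a \emph{successor} of $s$ if $m'=m+1$, $h'\le h$, $t'_i=t_i$ for $i\le m$, and $P'_i\subseteq P_i$ for $i<m$. (Primes mark the components of $s'$.) A state $s$ makes the following \emph{demands}.
\begin{enumerate}
\item[(D1)] For each $i\le\ell$ and $E\in P_i$: a successor with $\ell'=i$ and $E\in t'_{m+1}$.
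\item[(D2)] For each $A\rhd B$ in $\Phi\setminus t_m$: a successor with $\ell'=m$, $h'<h$, $A\in t'_{m+1}$ and $B\notin P'_m$.
\item[(D3)] If $h>0$: a successor with $\ell'=m$ and $h'=h-1$.
\end{enumerate}
A set of states is \emph{closed} if every demand of each of its members is met by one of its members.
\end{definition}

\begin{theorem}\label{thm:main}
The formula $\varphi$ is arithmetically valid iff no closed set contains a refuting state.
\end{theorem}

\begin{theorem}\label{thm:dec}
The set of arithmetically valid formulas is decidable.
\end{theorem}

We identify a state with the word
\[
(t_0,P_0,v_0)\cdots(t_{m-1},P_{m-1},v_{m-1})\,(t_m,h)
\]
over a finite alphabet, where the bit $v_i$ tells whether $i$ is visible. So it makes sense to speak of regular sets of states. Both theorems follow from three lemmas.

\begin{lemma}\label{lem:extract}
If $\varphi$ is not arithmetically valid, then some closed set contains a refuting state.
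\end{lemma}

\begin{lemma}\label{lem:regular}
Every closed set is contained in a regular closed set. It is decidable whether a given finite automaton defines a closed set of states, and if it does, then $\PA$ proves that it does.
\end{lemma}

\begin{lemma}\label{lem:realize}
If a regular closed set contains a refuting state, then $\varphi$ is not arithmetically valid.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dec}]
Theorem~\ref{thm:main} is immediate from the lemmas. They also show that the formulas that are not valid are recursively enumerable: search for an automaton that defines a closed set and accepts a refuting state.

Let $G^0$ be the set of all states. Let $G^{n+1}$ consist of the states in $G^n$ all of whose demands are met in $G^n$. Each $G^n$ contains every closed set. A state has finitely many successors, so membership in $G^n$ is decidable uniformly in $\varphi$ and $n$, and $\bigcap_nG^n$ is closed. There are finitely many refuting states. Hence $\varphi$ is valid iff some $G^n$ contains no refuting state. Thus the valid formulas are recursively enumerable as well.
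\end{proof}

Lemma~\ref{lem:regular} is proved in Appendix~\ref{app:regular}. We turn to Lemma~\ref{lem:extract}.

Let $M$ and $M'$ be models of $\PA$, with $M'$ an end extension of $M$. Define a set of standard sentences by
\[
\Pi(M,M')=\{X\mid M'\models\Con_j(X)\text{ for all }j\in M,\ j\ge1\}.
\]
This set can only shrink when $M'$ is replaced by an end extension. We say that $M$ \emph{sees} $M'$ if $M'\ne M$ and $M'\models\psi(a)$ whenever $\psi$ is a standard formula, $a\in M$ and $M\models\Box\psi(a)$. The standard model sees every nonstandard model. If $M$ sees $M'$, then so does every initial segment of $M$ that is a model of $\PA$.

\begin{lemma}\label{lem:models}
Let $M'$ be an end extension of $M$, and let $\theta$ be an implementation.
\begin{enumerate}
\item If $M\models X\rhd Y$ and $X\in\Pi(M,M')$, then $Y\in\Pi(M,M')$.
\item If $M$ sees $M'$, then $\Pi(M,M')$ contains all sentences true in $M'$, and it contains $\theta(X,Y)$ iff it contains $X$ and $Y$.
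\item If $M$ sees $M'$ and $X\in\Pi(M,M')$, then $M$ sees a proper end extension of $M'$ that satisfies $X$.
\item If $M\models\lnot(X\rhd Y)$, then $M$ sees a model $M''$ of $X\land\Box\lnot X$ such that $Y\notin\Pi(M,M'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $j\in M$. By (F1), for some $k\in M$ there is in $M$ an $\IS{k}$-proof of $X\to\Con_j(Y)$. In $M'$ the theory $\IS{k}+X$ is consistent, so its $\Pi_1$ consequences are true there.

2. The first claim follows from (F2). In $M$ the sentences $\theta(X,Y)$ and $\theta_0(X,Y)$ interpret each other, so by item~1 we may assume that $\theta=\theta_0$. Now one direction follows from item~1 and the other from Lemma~\ref{lem:svejdar}.

3. By overspill, $M'\models\Con_j(X)$ for some $j\in M'\setminus M$. Apply the arithmetized completeness theorem in $M'$ to $\IS{j}+X$. Every $\PA$-proof in $M$ is an $\IS{j}$-proof, so the resulting model satisfies $\PA$ and is seen by $M$.

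4. By (F3), $M\models\lnot(X\land\Box\lnot X\rhd Y)$. By (F1), for some $j\in M$ the theory $\PA+X+\Box\lnot X+\lnot\Con_j(Y)$ is consistent in $M$. Apply the arithmetized completeness theorem in $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extract}]
Fix $\theta$ and a $\theta$-evaluation $*$ with $\PA\nvdash\varphi^*$. Call a step from $M$ to $M'$ \emph{strict} if $M$ sees $M'$ and, for some $A\rhd B$ in $\Phi$, we have $M\models\Diamond A^*$ and $M'\models\Box\lnot A^*$. The \emph{rank} of $M$ is the greatest length of a sequence of strict steps starting at $M$. It is at most $N$, because $\Sigma_1$ sentences persist in end extensions. An end extension $M'$ of $M$ has rank at most that of $M$, since a strict step from $M'$ is also a strict step from $M$.

Consider a chain $\mathbb N=M_0,M_1,\ldots,M_m$ of models of $\PA$, each a proper end extension of the previous one, together with an $\ell<m$ such that $M_\ell$ sees $M_m$. Put
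\[
t_i=\{E\in\Phi\mid M_i\models E^*\}\quad(i>0),\qquad
P_i=\{E\in\Phi\mid E^*\in\Pi(M_i,M_m)\},
\]
and let $h$ be the rank of $M_m$. By items 1 and 2 of Lemma~\ref{lem:models}, this defines a state. If the chain is extended by one more model, any state that results is a successor of this one.

The set of all states obtained in this way is closed. Demands (D1) are met by item~3. Demands (D2) are met by item~4, which supplies a strict step and therefore lowers the rank. Demand (D3) is met by the first step of a longest sequence of strict steps from $M_m$. Finally, a nonstandard model $M_1$ of $\PA+\lnot\varphi^*$ gives a refuting state.
\end{proof}

It remains to prove Lemma~\ref{lem:realize}. Fix a regular closed set $G$ and a refuting state $s_1\in G$, of height $h_1$. By Lemma~\ref{lem:regular}, $\PA$ proves that $G$ is closed.

For $j\ge1$ and $g\le N$, let $V_{j,g}$ be the theory $\IS{j}+\Diamond^g\top$. We search for contradictions in these theories in stages. Stage $q$ inspects all proofs with code at most $b_q=\sexp(q^2)$. Put
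\[
k(q,g)=\min\{j\mid V_{j,g}\text{ has a proof of }\bot\text{ with code}\le b_q\},
\]
with $k(q,g)=\infty$ if there is no such $j$. This quantity is nonincreasing in $q$. For $q>0$, let $\dial(q)$ be the exponent of $2$ in $q$. Thus the dial shows every number infinitely often, and its reading at the stage where a proof is first seen depends only on the super-logarithm of that proof.

We define a primitive recursive process that moves through $G$. At stage $0$ it is at an extra point $s_0$. We treat $s_0$ as a state with last position $0$, last type $\emptyset$ and height $h_1+1$, whose only successor is $s_1$; this successor meets (D3). Let $\tau_0=0$, and let $\tau_i$ be the stage of the $i$-th move. Suppose that the process enters stage $q>0$ in a state $s$ with last position $m$ and height $h$.
\begin{enumerate}
\item[(R1)] It moves to $s'$ if $\dial(q)$ is the code of a successor $s'\in G$ of $s$ such that
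\[
k(q,h')<k(q-1,h'),\quad\text{and}\quad \ell'=m\ \text{ or }\ k(q,h')<\tau_{\ell'+1}.
\]
\item[(R2)] If (R1) does not apply, $h>0$ and $k(q,h-1)<\infty$, then it moves to the least successor in $G$ that meets (D3).
\end{enumerate}
Otherwise it stays at $s$. The run up to stage $q$ is elementary in $b_q$. Let $\Fin(s)$ say that the process reaches $s$ and never moves again; we then call $s$ the \emph{final state}. Let $\Left$ be the $\Sigma_1$ sentence saying that the process leaves $s_0$.

\begin{lemma}\label{lem:final}
$\PA$ proves that there is a final state $s$ and that, if $s\ne s_0$, then
\begin{enumerate}
\item $\Diamond^h\top$ and $\Box\lnot\Diamond^h\top$ hold;
\item $V_{\tau_i,h}$ is inconsistent whenever $\ell<i<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Heights never increase, so the height is eventually a constant $h$. From then on each move is made by (R1), at a stage where $k(\cdot,h)$ drops. By the least number principle there is a last move.

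The last move was made at a stage $q$ with $k(q,h)<\infty$, so $\Box\lnot\Diamond^h\top$. If $h>0$ and $\Diamond^h\top$ failed, then $k(\cdot,h-1)$ would eventually be finite. Since $G$ meets (D3), the process would move again. This proves item~1. If $\ell<i<m$, then the last move was made by (R1), and $k(q,h)<\tau_{\ell+1}\le\tau_i$. This proves item~2.
\end{proof}

The process can be steered by means of the following injection theorem, which is proved in Appendix~\ref{app:inject}.

\begin{theorem}\label{thm:inject}
Let $Q(q,z)$ express an elementary property of $b_q$, $q$ and $z$. Then $\PA$ proves the following, for all $j\ge1$, $g\le N$, $z$ and $e$. If $V_{j,g}$ is consistent and $Q(q,z)$ holds for all sufficiently large $q$, then
\[
V_{j,g}+\exists q\,\bigl(Q(q,z)\land\dial(q+1)=e\land k(q+1,g)\le j\bigr)
\]
is consistent.
\end{theorem}

\begin{lemma}\label{lem:steer}
$\PA$ proves the following. Let $s$ be the final state, let $s'\in G$ be a successor of $s$, and let $j\ge2$. Suppose that $V_{j,h'}$ is consistent and that $\ell'=m$ or $j<\tau_{\ell'+1}$. Then $\Con_j(\Fin(s'))$.
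\end{lemma}
\begin{proof}
Let $Q(q,z)$ say that after stage $q$ the process is at $s$, that its moves took place at $\tau_1,\ldots,\tau_m$, and that $k(q,h')>j$. Here $z$ codes the parameters. This holds for all $q\ge\tau_m$. Apply Theorem~\ref{thm:inject} with $g=h'$ and with the code of $s'$ as $e$. It suffices to derive $\Fin(s')$ in the resulting consistent theory, so we argue in that theory.

Take the $q$ that it provides. By (F2), $V_{j-1,h'}$ is consistent. Hence $k(q',h')=j<k(q,h')$ for all $q'>q$. So (R1) moves the process to $s'$ at stage $q+1$, and $k(\cdot,h')$ never drops again. Since $\Diamond^{h'}\top$ holds, $k(\cdot,g)$ is always $\infty$ for $g<h'$. Therefore neither rule applies after stage $q+1$.
\end{proof}

The next lemma justifies the word ``visible''.

\begin{lemma}\label{lem:visible}
$\PA$ proves the following. Let the final state have last position $m$ and last type $t$. Then, for every $j$, it is provable in $\PA$ that
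\begin{quote}
if $\Left$, then the last position of the final state is greater than $m$, position $m$ is visible in it and carries the type $t$, and $\tau_{m+1}>j$.
\end{quote}
\end{lemma}
\begin{proof}
By $\Sigma_1$-completeness, $\PA$ proves the correct description of the run up to stage $\max(j,\tau_m)$. This gives the claims about $t$ and $\tau_{m+1}$, once we know that there is an $(m+1)$-th move. If $m=0$, nothing more is needed, since position $0$ is always visible.

Let $m>0$, and let $h$ be the height of the final state. By Lemma~\ref{lem:final}, $\PA$ refutes $\Diamond^h\top$. Now argue inside $\PA$, and let $h'\le N$ be the height of the final state there. We have $\Diamond^{h'}\top$, so $h'<h$, and there is an $(m+1)$-th move. If position $m$ were not visible, then $V_{\tau_m,h'}$ would be inconsistent by Lemma~\ref{lem:final}. This contradicts (F2), because $\tau_m$ is given by a numeral.
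\end{proof}

For $E\in\Phi$, let $[E]$ be the sentence ``$\Left$, and $E$ belongs to the last type of the final state''. Define $E^*$ for $E\in\Phi$ by recursion. Let $*$ commute with $\bot$, $\to$ and $\rhd$, and put
\[
p^*=[p],\qquad
(A\sqcup B)^*=[A\sqcup B]\lor\bigl(\lnot\Left\land\theta_0(A^*,B^*)\bigr).
\]
To each sentence given by these two clauses we prefix a vacuous quantifier, over a variable reserved for the modal formula in question. This makes $*$ injective on $\Phi$. Our aim is to prove, for all $E\in\Phi$,
\begin{equation}\tag{$\mathrm T_E$}
\PA\vdash\Left\to(E^*\leftrightarrow[E]).
\end{equation}

Let $\Lost_m(E)$ be the $\Sigma_1$ sentence saying that the process reaches a state whose last position is greater than $m$ and in which $E\notin P_m$. The sets $P_m$ only shrink along the run. So $\Lost_m(E)$ is provably equivalent to the same assertion about the final state. The following lemma describes all the sentences that imply $\Left$ and interpret $E^*$.

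\begin{lemma}\label{lem:key}
Assume $(\mathrm T_E)$. Then $\PA$ proves that, if $m$ is the last position of the final state, then for every sentence $X$
\[
(X\land\Left\rhd E^*)\;\leftrightarrow\;\Box\bigl(X\land\Left\to\lnot\Lost_m(E)\bigr).
\]
\end{lemma}
\begin{proof}
We argue in $\PA$. Suppose that $X\land\Left\rhd E^*$. By Montagna's principle,
\[
X\land\Left\land\Lost_m(E)\rhd E^*\land\Lost_m(E).
\]
By Lemma~\ref{lem:visible} and (S2), $\Lost_m(E)$ provably implies $\Left\land\lnot[E]$. By $(\mathrm T_E)$, it therefore provably implies $\lnot E^*$. So the right-hand side of the last display is refutable, and hence so is the left-hand side.

For the converse it suffices to show that $\Left\land\lnot\Lost_m(E)\rhd E^*$. We use (F1). Let $j_0\ge2$ be a standard number such that $\IS{j_0}$ proves the sentence in $(\mathrm T_E)$, and fix any $j\ge j_0$. Argue inside $\PA+\Left+\lnot\Lost_m(E)$, and let $s$ be the final state there.

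By Lemma~\ref{lem:visible}, position $m$ is visible in $s$ and $j<\tau_{m+1}$. Also $E\in P_m$. By (D1) there is a successor $s'\in G$ of $s$ with $\ell'=m$ whose last type contains $E$. Its height $h'$ is at most that of $s$, so $\Diamond^{h'}\top$ holds by Lemma~\ref{lem:final}. Since $j$ is given by a numeral, (F2) shows that $V_{j,h'}$ is consistent. Lemma~\ref{lem:steer} now gives $\Con_j(\Fin(s'))$. As $\IS{j}$ proves $\Fin(s')\to E^*$, we obtain $\Con_j(E^*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:realize}]
We first prove $(\mathrm T_E)$ by induction on $E$. It holds by definition for variables and for formulas $A\sqcup B$, and the Boolean cases are clear. Let $E$ be $A\rhd B$. Argue in $\PA+\Left$, and let $s$ be the final state. Since $\Left$ is $\Sigma_1$, it is provable, and we may omit it in Lemma~\ref{lem:key}.

Suppose that $E\in t_m$. Lemma~\ref{lem:key}, applied to $A^*\rhd A^*$, gives $\Box(A^*\to\lnot\Lost_m(A))$. By Lemma~\ref{lem:visible} and (S1), we have $\Box(\lnot\Lost_m(A)\to\lnot\Lost_m(B))$. Lemma~\ref{lem:key} for $B$ now gives $A^*\rhd B^*$.

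Suppose that $E\notin t_m$, and let $s'\in G$ meet the corresponding demand (D2). Since $h'<h$ and $\Diamond^h\top$ holds, all the theories $V_{j,h'}$ are consistent. By Lemma~\ref{lem:steer} we have $\Con_j(\Fin(s'))$ for all $j$, that is, $\Diamond\Fin(s')$. By $(\mathrm T_A)$ and the choice of $s'$, it follows that $\Diamond(A^*\land\Lost_m(B))$. Lemma~\ref{lem:key} for $B$ gives $\lnot(A^*\rhd B^*)$. This completes the induction.

Next we check that suprema are evaluated correctly. Let $A\sqcup B$ be in $\Phi$, and put $Y=(A\sqcup B)^*$ and $Z=\theta_0(A^*,B^*)$. Argue in $\PA$, without assuming $\Left$, and let $m$ be the last position of the final state. By Lemma~\ref{lem:visible} and (S2),
\[
\Box\bigl(\Lost_m(A\sqcup B)\leftrightarrow\Lost_m(A)\lor\Lost_m(B)\bigr).
\]
So, by Lemma~\ref{lem:key}, for every $X$ the sentence $X\land\Left$ interprets $Y$ iff it interprets both $A^*$ and $B^*$, that is, iff it interprets $Z$. Taking $X=Y$ and $X=Z$, we get $Y\land\Left\rhd Z$ and $Z\land\Left\rhd Y$. Under $\lnot\Left$ the sentences $Y$ and $Z$ are provably equivalent. Hence $Y\rhd Z$ and $Z\rhd Y$, and $Y$ is a supremum of $A^*$ and $B^*$.

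Now put $\theta(A^*,B^*)=(A\sqcup B)^*$ for the finitely many formulas $A\sqcup B$ in $\Phi$, and let $\theta$ agree with $\theta_0$ on all other pairs. This is well defined because $*$ is injective on $\Phi$. We have just shown that $\theta$ is an implementation, and $*$ extends to a $\theta$-evaluation.

In the standard model all the theories $V_{j,g}$ are consistent, and the final state is $s_0$. By Lemma~\ref{lem:steer} and the soundness of $\PA$, the theory $\PA+\Fin(s_1)$ is consistent. By $(\mathrm T_\varphi)$, it proves $\lnot\varphi^*$. Therefore $\PA\nvdash\varphi^*$.
\end{proof}

\section{Conclusions}

We have determined the principles of interpretability and suprema that $\PA$ proves under all implementations, and we have shown that they form a decidable set. The proof needs no modal completeness theorem: it passes from arbitrary models of $\PA$ to words and then back to explicit sentences.

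The result is not sensitive to the exact definition of an implementation. Lemma~\ref{lem:extract} uses only that $\PA$ proves, for each standard pair separately, that $\theta(X,Y)$ is a supremum. It uses no effectivity of $\theta$. In the other direction, the implementation built in Lemma~\ref{lem:realize} differs from \v{S}vejdar's on only finitely many pairs.

Several questions remain. We do not know whether the logic can be axiomatized by finitely many schemes. Formula~\eqref{example} shows that the obvious candidate is incomplete. Our decision procedure relies on Higman's lemma and comes with no useful complexity bound. Finally, a particular implementation may validate further principles. The logics of the specific implementations of \cite{HV17}, in the language with $\rhd$, are not determined here.

\appendix

\section{Formalization of Closed Sets}\label{app:regular}

We use two classical results. By Higman's lemma \cite{Hig52}, a set of words over a finite alphabet that is closed under deleting letters is regular. By B\"uchi's theorem \cite{Buc60}, every monadic second-order formula about finite words can be effectively translated into an equivalent finite automaton.

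\begin{proof}[Proof of Lemma \ref{lem:regular}]
The union $G$ of all closed sets is closed. We show that it is regular. For $s\in G$ and $I\subseteq\{1,\ldots,m-1\}$, let $s-I$ be the word obtained by deleting the letters at the positions in $I$. It is a state: its visible positions still form an initial segment containing $0$, and (S1) and (S2) concern only one letter at a time together with the last letter. Every demand of $s-I$ comes from a demand of $s$. If $s'\in G$ meets the latter, then $s'-I$ meets the former. So the set of all states $s-I$ is closed, and hence it is contained in $G$.

Thus, for any letters $\alpha$ and $\beta$, the set of words $x$ with $\alpha x\beta\in G$ is closed under deleting letters. By Higman's lemma it is regular. So $G$ is a finite union of regular sets.

Now let an automaton be given. A successor of a state $s$ can be described by finitely many sets of positions of $s$ and one additional letter, and so can a run of the automaton on that successor. Hence the assertion that the automaton defines a closed set of states says that all words satisfy a certain monadic second-order formula, which can be found effectively. By B\"uchi's theorem, this assertion is decidable.

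For a fixed formula, $\PA$ proves its equivalence with the corresponding deterministic automaton. This follows by external induction on the formula, since the product, projection and subset constructions are verified by induction on the length of a word. If this automaton accepts all words, then all its reachable states are accepting. By induction on the length of a word, $\PA$ proves that every run stays within this explicit finite set of states. So $\PA$ proves the assertion.
\end{proof}

\section{Formalization of the Injection Theorem}\label{app:inject}

We use provable $\Sigma_1$-completeness with its usual bound. For each elementary formula there is a standard $c$ such that $\IS{1}$ proves the following: every true instance with parameters at most $\sexp(x)$ has an $\IS{1}$-proof with code at most $\sexp(x+c)$. Instantiating a quantifier by a numeral and combining two proofs by modus ponens are also elementary operations.

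\begin{proof}[Proof of Theorem \ref{thm:inject}]
By the diagonal lemma, choose a formula $H(j,g,q)$ that is equivalent in $\IS{1}$ to
\begin{quote}
the sentence $H(j,g,q)$ has no $V_{j,g}$-proof with code at most $\sexp(q^2+q)$.
\end{quote}
For a sufficiently large standard $c$, the theory $\IS{1}$ proves, for all $j\ge1$, $g\le N$ and $q$,
\begin{equation}\label{eq:H}
q\ge c+j\;\land\;\lnot H(j,g,q)\;\to\;k(q+1,g)\le j.
\end{equation}
Indeed, suppose that $H(j,g,q)$ fails. Then it has a $V_{j,g}$-proof with code at most $\sexp(q^2+q)$. This fact is an elementary property of $\sexp(q^2+q)$, so $\lnot H(j,g,q)$ has a proof of elementary size in that number. Together these give a $V_{j,g}$-proof of $\bot$ with code at most $\sexp(q^2+q+c)\le b_{q+1}$.

Now argue in $\PA$. Assume that $Q(q,z)$ holds for all large $q$, and suppose that $d$ is a $V_{j,g}$-proof of
\[
\forall q\,\bigl(Q(q,z)\land\dial(q+1)=e\to k(q+1,g)>j\bigr).
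\]
We show that $V_{j,g}$ is inconsistent. Choose $q>d+z+e+c+j$ such that $Q(q,z)$ holds and $\dial(q+1)=e$. These two facts have a proof of size elementary in $b_q=\sexp(q^2)$. Combine it with $d$ and with an instance of \eqref{eq:H}. We obtain a $V_{j,g}$-proof of $H(j,g,q)$ with code at most $\sexp(q^2+c')$, where $c'$ is a standard constant that does not depend on the choice of $q$. We may assume that $q\ge c'$. Then this proof shows that $H(j,g,q)$ is false. By \eqref{eq:H}, $V_{j,g}$ is inconsistent.
\end{proof}

\section{The Example}\label{app:example}

\begin{proposition}
Formula \eqref{example} is arithmetically valid. It is not derivable in $\ILMS$ extended by the scheme $A\sqcup(B\lor C)\rhd(A\sqcup B)\lor(A\sqcup C)$ and the rule $\Box A/A$.
\end{proposition}
\begin{proof}
For validity, we identify formulas with their evaluations and use Lemma~\ref{lem:models}. Put $D=(u\sqcup w)\land\Box v$. Suppose that $M$ satisfies the premise of \eqref{example} but not its conclusion. Then $M$ sees a model $M_1$ of $p\land(v\rhd w)$ with $D\notin\Pi(M,M_1)$. By the premise, $M$ sees an end extension $M_2$ of $M_1$ that satisfies $u\land\Diamond v\land\Box v$.

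Since $M_2\models\Diamond v$, we have $v\in\Pi(M_1,M_2)$. Since $M_1\models v\rhd w$, it follows that $w\in\Pi(M_1,M_2)\subseteq\Pi(M,M_2)$. Also $u\in\Pi(M,M_2)$, and so $u\sqcup w\in\Pi(M,M_2)$. Hence $M$ sees an end extension $M_3$ of $M_2$ that satisfies $u\sqcup w$. It also satisfies the $\Sigma_1$ sentence $\Box v$. Thus $D\in\Pi(M,M_3)\subseteq\Pi(M,M_1)$, a contradiction.

For underivability we use Veltman semantics \cite{dJV90}. A frame has a transitive, conversely well-founded relation $R$ and, for each point $o$, a preorder $S_o$ on $R[o]=\{e\mid oRe\}$ that contains the restriction of $R$. The point $o$ forces $A\rhd B$ if every $e\in R[o]$ forcing $A$ has an $S_o$-successor forcing $B$. The system $\ILM$ is sound if $e\,S_o\,e'\,R\,e''$ always implies $e\,R\,e''$.

Take points $a,b,c,x,y,r_0,r_1,\ldots$. Let $a,b,c$ have no $R$-successors, and put
\[
R[y]=\{a\},\qquad R[x]=\{a,b,c\},\qquad R[r_i]=\{a,b,c,x,y\}\cup\{r_n\mid n<i\}.
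\]
Let $U(e)=\{e\}\cup R[e]$, with two exceptions: $U(c)=\{a,b,c\}$ and $U(x)=\{a,b,c,x,y\}$. For $e,e'\in R[o]$, let $e\,S_o\,e'$ iff $e'\in U(e)$, but add the pairs $(a,b)$ and $(a,c)$ to $S_x$. All the frame conditions above hold. Let $e$ force $A\sqcup B$ iff $U(e)$ contains a point forcing $A$ and a point forcing $B$.

For $e\in R[o]$, the $S_o$-successors of $e$ form a set $U(e')$ with $e'$ among them. Here $e'=e$, except that $e'=c$ when $o=x$ and $e=a$. This set contains $U(e'')$ for each of its members $e''$. Hence $e$ has an $S_o$-successor forcing $A\sqcup B$ iff it has one forcing $A$ and one forcing $B$. So the axioms of $\ILMS$ are forced everywhere, and so is the distributive law. Every point has an $R$-predecessor, so the formulas forced everywhere are closed under $\Box A/A$, as well as under the rules of $\ILM$.

Let $p,u,v,w$ be true exactly at $x,y,a,b$, respectively. The point $r_0$ forces the premise of \eqref{example}, since $x\,S_{r_0}\,y$. The point $x$ forces $p\land(v\rhd w)$, since $a\,S_x\,b$. The only point of $R[r_0]$ that forces $u\sqcup w$ is $x$, and $x$ does not force $\Box v$. Therefore \eqref{example} fails at $r_0$.
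\end{proof}

\end{document}
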